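\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\tp}{\tilde{\partial}}
\newcommand{\Cay}{{\rm Cay}}

\title[Weakly distance-regular digraphs and Johnson graphs]{Weakly distance-regular digraphs whose underlying graphs are Johnson graphs, without commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zeng, Yang and Wang determined the commutative weakly distance-regular digraphs whose underlying graph is a Johnson graph or a folded Johnson graph of diameter at least two. We remove the commutativity hypothesis: the only weakly distance-regular digraphs with such an underlying graph are two Cayley digraphs of $\mathbb{Z}_6$.
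\end{abstract}

\maketitle

\section{Introduction}

Digraphs in this paper are finite and have no loops or multiple arcs, but $(x,y)$ and $(y,x)$ may both be arcs. The \emph{underlying graph} of a digraph $\Gamma$ joins two vertices when there is an arc between them in at least one direction. Suppose that $\Gamma$ is strongly connected, and write $\partial(x,y)$ for the length of a shortest directed path from $x$ to $y$. The pair $\tp(x,y)=(\partial(x,y),\partial(y,x))$ is the \emph{two-way distance}. An arc $(x,y)$ has \emph{type} $\tp(x,y)$.

Following Wang and Suzuki \cite{WS}, we call $\Gamma$ \emph{weakly distance-regular} if sorting the ordered pairs of vertices by two-way distance gives a non-symmetric association scheme. We call $\Gamma$ \emph{commutative} if this scheme is commutative.

Wang and Suzuki asked which orientations of distance-regular graphs are weakly distance-regular. Yang, Zeng and Wang \cite{YZW} found the commutative ones for Hamming graphs, folded cubes and Doob graphs. The same authors \cite{ZYW} then found the commutative ones for Johnson graphs and folded Johnson graphs. For a related nonexistence theorem, on skew-symmetric fissions of the scheme of $J(n,2)$, see Ma and Wang \cite{MW}. Commutativity is assumed in many classifications of weakly distance-regular digraphs, including the recent \cite{LY}, and for another family it was asked in \cite{YLW} whether the assumption is redundant. We show that it is redundant in \cite[Theorem 1.1]{ZYW}.

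\begin{thm}\label{main}
Let $\Gamma$ be a weakly distance-regular digraph, not necessarily commutative. The underlying graph of $\Gamma$ is a Johnson graph or a folded Johnson graph of diameter at least two if and only if $\Gamma$ is isomorphic to $\Cay(\mathbb{Z}_6,\{1,2\})$ or $\Cay(\mathbb{Z}_6,\{1,4\})$.
\end{thm}

\begin{remark}
Both digraphs are taken from \cite{ZYW}, and both have underlying graph $J(4,2)$. We use neither the results of \cite{ZYW} nor any computer classification. The argument in the arXiv version of \cite{ZYW} assumes that vertices at distance two have four common neighbours. In the folded Johnson graph $\bar J(8,4)$ they have eight; this graph is covered below.
\end{remark}

As in \cite{ZYW}, we first determine the types of arcs, using the two maximal cliques on an edge, and then study pairs at distance two. In place of commutativity we use the fact that the two-way distances from a vertex form an equitable partition of its neighbourhood, which is a grid.

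Section 2 fixes notation, and Section 3 derives the basic properties of this partition. In Section 4 we show that, except on $J(4,2)$, every arc has type $(1,1)$ or $(1,2)$. Section 5 excludes the case where both types occur, and Section 6 the case where only $(1,2)$ occurs. Theorem \ref{main} is proved in Section 7.

\section{Preliminaries}

\subsection{Association schemes}

An \emph{association scheme} on a finite set $Y$ is a partition of $Y\times Y$ into relations $R_i$ with three properties: the diagonal is a relation; the transpose of each $R_i$ is a relation $R_{i^*}$; and for $(x,y)\in R_l$, the number $p^l_{i,j}$ of $w$ with $(x,w)\in R_i$ and $(w,y)\in R_j$ depends only on $i,j,l$. The scheme is \emph{symmetric} if always $i=i^*$, and \emph{commutative} if always $p^l_{i,j}=p^l_{j,i}$. The out-degree of $R_i$ is its \emph{valency} $k_i$. We have (see \cite[Chapter II]{BI})
\begin{equation}\label{basic}
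k_i=k_{i^*},\qquad p^l_{i,j}k_l=p^i_{l,j^*}k_i=p^j_{i^*,l}k_j .
\end{equation}
The adjacency matrices of the relations span an algebra. The relations of valency one form a semiregular permutation group, so their number divides $|Y|$.

\subsection{Johnson graphs and folded Johnson graphs}

For the facts in this subsection see \cite[Section 9.1]{BCN}. Let $f\geq e\geq2$, let $X$ be a set of size $e+f$, and let $V$ be the set of its $e$-subsets. The \emph{Johnson graph} $J(e+f,e)$ has vertex set $V$, and $x,y$ are adjacent when $|x\cap y|=e-1$.

The neighbours $(x\setminus\{a\})\cup\{b\}$ of $x$ are the cells of an $e\times f$ array, the \emph{grid at $x$}, with rows indexed by $a\in x$ and columns by $b\notin x$. Rows and columns are called \emph{lines}. Two cells are adjacent exactly when they are collinear. Together with $x$, a row forms a \emph{lower clique} (all $e$-sets containing an $(e-1)$-set), and a column forms an \emph{upper clique} (all $e$-subsets of an $(e+1)$-set). By a \emph{clique} we always mean one of these. Each edge lies in one lower and one upper clique.

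A \emph{rectangle} at $x$ consists of the four cells in two given rows and two given columns. The vertices $z$ at distance two from $x$ correspond bijectively to the rectangles at $x$, the cells being the common neighbours of $x$ and $z$. Two such vertices are adjacent when their rectangles share two cells. So the rectangles form the Cartesian product $J(e,2)\,\square\,J(f,2)$. For $m\geq4$ the eigenvalues of $J(m,2)$ are $2m-4$, $m-4$ and $-2$.

The inclusion matrix of $(e-1)$-subsets against $e$-subsets of $X$ has rank $\binom{e+f}{e-1}$ \cite{Go,Ka}. We use this in the following form.

\begin{lemma}\label{inj}
If a real function on the lower cliques has the same sum over the lower cliques through each vertex, then it is constant.
\end{lemma}

For $e=f\geq4$, the \emph{folded Johnson graph} $\bar J(2e,e)$ is obtained by identifying each $x$ with $X\setminus x$. The quotient map is an isomorphism on the closed neighbourhood of each vertex. For $e\geq5$, vertices at distance two from $x$ still correspond bijectively to rectangles, and $c_2=4$, where $c_2$ is the number of common neighbours. For $e=4$, each such vertex corresponds to two complementary rectangles, and $c_2=8$.

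\section{General results}

From now on $\Gamma$ is a weakly distance-regular digraph whose underlying graph $\Sigma$ is $J(e+f,e)$ with $f\geq e\geq2$, or $\bar J(2e,e)$ with $f=e\geq4$. In both cases we work with the vertex set $V$; in the folded case a pair of $e$-sets is given the two-way distance of its image. Reversing all arcs of $\Gamma$ preserves our hypotheses.

For adjacent $x,y$ we call $\tp(x,y)$ the \emph{colour} of the edge $(x,y)$, and of the cell $y$ in the grid at $x$. The colours $(1,1)$, $(1,2)$, $(2,1)$ are written $0$, $+$, $-$ and are called \emph{short}. The others are \emph{long}: $(1,q)$ with $q\geq3$ is \emph{outgoing}, and $(q,1)$ is \emph{incoming}. Put $S_{xy}=1$ if $(x,y)$ is an arc and $(y,x)$ is not, $S_{xy}=-1$ in the opposite situation, and $S_{xy}=0$ otherwise. By \eqref{basic}, $S$ has zero row sums.

The \emph{label} of a line is the multiset of its colours. If a line at $x$ has label $\tau$ and forms the clique $C$ with $x$, we say that $x$ is a \emph{$\tau$-vertex} of $C$. The \emph{score} $\sigma(\tau)=\sum_{y\in C}S_{xy}$ depends only on $\tau$.

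\begin{lemma}\label{pi}
The unordered pair of labels of the two lines through a cell depends only on the colour $i$ of the cell. We denote it by $\pi(i)$.
\end{lemma}
\begin{proof}
Let $M$ be the adjacency operator of the grid at $x$. View a real function $h$ of the colours as a function on this grid. At a cell of colour $i$, the value of $Mh$ is $\sum_{j,l}h(j)p^i_{j,l}$, summed over colours $j,l$. So polynomials in $M$, as well as pointwise products, turn functions of the colour into functions of the colour, by rules independent of $x$.

Write $h=h_0+h_1+h_2+h_3$, where $h_0$ is the mean of $h$, $h_0+h_1$ is its row mean, and $h_0+h_2$ is its column mean. The four terms lie in the eigenspaces of $M$ for $e+f-2$, $f-2$, $e-2$ and $-2$. If $e<f$, it follows that $h_1$ and $h_2$ depend only on the colour. If $e=f$, this is true of $h_1+h_2$, and hence of $2h_1h_2$, which is the $(-2)$-component of $(h_1+h_2)^2$. So it is true of the unordered pair $\{h_1,h_2\}$. Finally, take the values of $h$ to be distinct powers of $f+1$. Then the sum of $h$ on a line determines its label.
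\end{proof}

Every colour, and hence every label, occurs in every grid. By Lemma \ref{pi}, the label of a line determines the multiset of labels of the lines crossing it. So one of the following holds, the same one at every vertex.
\begin{itemize}
\item[(I)] Rows and columns have no label in common.
\item[(II)] $e=f$, and rows and columns have the same multiset of labels.
\end{itemize}
In (I) with $e=f$, we interchange the names ``row'' and ``column'' at some vertices, so that all vertices have the same row labels. (A row may then give an upper clique.) In either case, the number $n_\tau$ of lines with label $\tau$ in a parallel class containing $\tau$ is independent of the vertex. In (I), each colour lies in a unique row label $\rho$ and a unique column label $\gamma$. The cells with these two labels form the \emph{block} $(\rho,\gamma)$.

\begin{lemma}\label{drop}
If $(x,y)$ has an outgoing long colour, then in both cliques on this edge the score of $x$ exceeds the score of $y$.
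\end{lemma}
\begin{proof}
Let $w$ be a third vertex of such a clique. Since $(y,w,x)$ is not a directed path, $S_{yw}=-1$ or $S_{xw}=1$. Hence $S_{xw}\geq S_{yw}$. Also $S_{xy}>S_{yx}$.
\end{proof}

In particular, $\pi(i)\neq\pi(i^*)$ if $i$ is long. Call a label \emph{rich} if it contains $0$ or contains both $+$ and $-$. Two $\tau$-vertices of a clique are joined by a short edge, so a label that is repeated in some clique is rich. In (I) at most two row labels are rich; if two are, then one contains $0$ and the other contains $+$ and $-$. The same holds for column labels.

\smallskip
For the rest of this section, suppose that all colours are short. Since $\Sigma$ is distance-regular, its distance-two relation is a union of relations of the scheme. We call these \emph{classes}. The class of a rectangle at $x$ is $\tp(x,z)$, where $z$ is the corresponding vertex. Its \emph{content} is the multiset of its four colours, and $\phi$ denotes the sum of $S_{xy}$ over its four cells $y$.

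The class determines the content, and hence $\phi$, if $c_2=4$. This also holds for $\bar J(8,4)$ if all lines have the same label, since complementary rectangles then have the same content.

A \emph{geodesic} is a triple $(x,y,z)$ in which $x,z$ are non-collinear cells of the grid at $y$. Its \emph{pattern} is the word $\tp(x,y)\tp(y,z)$. The number of geodesics from $x$ to $z$ with a given pattern depends only on the class of $(x,z)$.

\begin{lemma}\label{classes}
Suppose that all colours are short. The possible classes are $\alpha=(2,2)$, $\beta=(2,3)$, $\delta=(2,4)$, $\epsilon=(3,3)$, $\beta^*$ and $\delta^*$. Moreover:
\begin{enumerate}
\item the only pattern in $\delta$ is $++$, and the only possible patterns in $\epsilon$ are $+-$ and $-+$;
\item the possible patterns in $\beta$ are $++$, $0+$, $+0$, $+-$, $-+$, and one of the first three occurs;
\item the pattern $00$ occurs only in $\alpha$, and the colour $0$ only in $\alpha,\beta,\beta^*$;
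\item if the class determines $\phi$ and $\beta$ occurs, then $\phi(\beta)>\phi(\beta^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The patterns $00$; $0+$ and $+0$; $++$; $+-$ and $-+$ bound $\tp(x,z)$ coordinatewise by $(2,2)$; $(2,3)$; $(2,4)$; $(3,3)$, respectively. The remaining patterns are the reverses of these. Also $\partial(x,z)=2$ exactly when some pattern avoids $-$. This gives the list of classes and (i)--(iii). By (ii), $\sum_y(S_{xy}-S_{zy})>0$ for $(x,z)$ in $\beta$, where $y$ runs over the common neighbours. This is (iv).
\end{proof}

\section{The types of arcs}

This section is devoted to the following result. Exponents in a label denote multiplicities.

\begin{prop}\label{types}
Let $(e,f)\neq(2,2)$. Then all colours are short. Up to reversing $\Gamma$ and, if $e=f$, interchanging rows and columns, all rows have the same label and one of the following holds:
\begin{enumerate}
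\item all columns have the same label;
\item there are two column labels, $\{0^e\}$ and $\{+^{e/2},-^{e/2}\}$;
\item $e<f$ and there are two column labels, $\{+^e\}$ and $\{-,0^{e-1}\}$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition \ref{types} for $e<f$}

Here (I) holds. There are $e|V|/(f+1)<|V|$ lower cliques, so every row label is repeated in some clique and is rich.

Suppose that there are two row labels $\rho$ and $\rho'$, with $0\in\rho$ and $+,-\in\rho'$. By Lemma \ref{inj}, some lower clique contains a $\rho$-vertex and a $\rho'$-vertex. The edge between them has a colour $i\in\rho$ with $i^*\in\rho'$, so it is long. Reversing $\Gamma$ if necessary, assume $\sigma(\rho)>\sigma(\rho')$. Then every colour in $\rho$ other than $0$ is long and outgoing. Since $i^*\in\rho'$, every lower clique has a $\rho$-vertex.

Let $\gamma$ be the column label containing $0$. Every other column label contains an outgoing long colour. A vertex of least score in an upper clique has no such colour in its label, so it is a $\gamma$-vertex. Hence every upper clique has a $\gamma$-vertex, and the block $(\rho,\gamma)$ consists of zeros.

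Following the edges of colour $0$, we see that each lower clique has at least $n_\gamma+1$ vertices with label $\rho$, and each upper clique has at least $n_\rho+1$ vertices with label $\gamma$. There are $f|V|/(e+1)$ upper cliques. Counting vertex--clique incidences gives
\[
\frac{n_\rho}{e}\geq\frac{n_\gamma+1}{f+1}\geq\frac{n_\gamma}{f}\geq\frac{n_\rho+1}{e+1}>\frac{n_\rho}{e},
\]
which is absurd. So there is one row label, and Lemma \ref{drop} shows that all colours are short.

The column labels partition the set of colours. If $+$ and $-$ lie in the same label, then (i) or (ii) holds, as $S$ has zero row sums. Otherwise we may assume that $\{+^e\}$ is a column label. In a clique with a $\{+^e\}$-vertex, the other $e$ vertices have the label containing $-$. This label does not contain $+$, so these vertices are joined by edges of colour $0$. Thus (iii) holds. \qed

\subsection{Proof of Proposition \ref{types} for $e=f\geq3$}

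There are now $2e|V|/(e+1)<2|V|$ cliques. Write $F_\tau$ for the number of $\tau$-vertices in a given clique.

\begin{lemma}\label{II}
In case {\rm (II)} there is only one label, and so Proposition \ref{types} {\rm (i)} holds.
\end{lemma}
\begin{proof}
Suppose that there are at least two labels. Each label occurs on at least two lines at every vertex, so it is repeated in some clique and is rich. Fix a clique and put $\omega_\tau=F_\tau/n_\tau$. The function $\omega$ is not constant, since otherwise $F_\tau=n_\tau(e+1)/e$ with $0<n_\tau<e$.

If $\pi(i)=\{\tau,\tau'\}$, possibly with $\tau=\tau'$, then the clique contains $k_i(\omega_\tau+\omega_{\tau'})/2$ ordered pairs of colour $i$. So $\omega_\tau+\omega_{\tau'}$ is the same for $i$ and $i^*$. Let $W$ and $W'$ be the sets of labels where $\omega$ is largest and smallest. Then $\pi(i)\subseteq W$ implies $\pi(i^*)\subseteq W$, and likewise for $W'$.

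Choose $t,b\in W$ of largest and smallest score in $W$. By Lemma \ref{drop}, a colour $i$ with $\pi(i)=\{t,b\}$ is short. The same applies to $W'$. So one of $W,W'$ contains $\pi(0)$, and the other contains $\pi(+)$ and $\pi(-)$. As all labels are rich, $W\cup W'$ is the set of all labels.

Put $n_W=\sum_{\tau\in W}n_\tau$. A line with label in $W$ has $n_W$ cells whose colour $i$ satisfies $\pi(i)\subseteq W$. Hence a clique with one vertex labelled in $W$ has at least $n_W+1$ such vertices, and likewise for $W'$. Since $n_W+n_{W'}+2>e+1$, no clique has labels from both sets. Now take $t$ of largest score in $W$ and $b'$ of smallest score in $W'$. By Lemma \ref{drop}, a colour $i$ with $\pi(i)=\{t,b'\}$ is short. But $\pi(i)$ lies in neither $W$ nor $W'$, a contradiction.
\end{proof}

Assume (I) for the rest of this section. There are at least three labels, since a single row label and a single column label would coincide. Call an edge $(x,y)$ \emph{parallel} if its row at $x$ and its row at $y$ give the same clique, and \emph{crossed} otherwise.

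Join two labels if they occur in a common clique, and call the connected components \emph{kinds}. Each clique belongs to one kind. For a kind $K$, let $r_K$ and $s_K$ be the numbers of rows and columns at a vertex with label in $K$, and put $n_K=r_K+s_K$. There are $n_K|V|/(e+1)$ cliques of kind $K$.

\begin{lemma}\label{kinds}
The following hold.
\begin{enumerate}
\item Let $K$ be a kind that does not consist of two labels both having $n_\tau>e/2$. Then every clique of kind $K$ satisfies
\begin{equation}\label{F}
F_\tau=(e+1)n_\tau/n_K\qquad(\tau\in K).
\end{equation}
\item There are at least two kinds.
\item If some kind contains a row label and a column label, then there are exactly two kinds, and $r_K\neq s_K$ for both.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $(x,y)$ have colour $i$, and let $\rho\ni i$ and $\rho'\ni i^*$ be row labels. The number of common neighbours $w$ with $\tp(x,w)\in\rho$ and $\tp(y,w)\in\rho'$ depends only on $i$. It is at least $e-1$ if the edge is parallel, and it equals $n_\rho+n_{\rho'}-2$ if the edge is crossed. So if colour $i$ has edges of both sorts, then $n_\rho+n_{\rho'}>e$, whence $\rho=\rho'$ and $n_\rho>e/2$. The same holds for columns.

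If $K$ is a single label, (i) is trivial. Otherwise $K$ contains a label $\tau$ with $n_\tau\leq e/2$. For each colour $i\in\tau$, the edges of colour $i$ are all parallel or all crossed. Thus, in a clique on such an edge, the label at either end determines the label at the other. It follows that all cliques with a $\tau$-vertex have the same multiset of labels, and that any clique containing one of these labels has a $\tau$-vertex. So these are all the cliques of kind $K$, and counting gives \eqref{F}.

(ii) With one kind, \eqref{F} gives $e\mid n_\tau$ for all $\tau$. Then there are only two labels.

(iii) The hypothesis implies that the lower cliques are rows at some vertices and columns at others. So every kind contains a lower clique. If $\sum_K g_K(r_K,s_K)=(0,0)$, then Lemma \ref{inj}, applied to the function with value $g_K$ on lower cliques of kind $K$, gives $g=0$. So the vectors $(r_K,s_K)$ are linearly independent. Their sum is $(e,e)$, and (iii) follows.
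\end{proof}

\begin{lemma}\label{rich}
Every label is rich.
\end{lemma}
\begin{proof}
Suppose that $\tau$ is not rich. It occurs at most once in each clique, so $n_\tau=1$. By \eqref{F}, its kind $K$ has $n_K=e+1$, and $F_\theta=n_\theta$ for all $\theta\in K$. In particular $K$ contains row labels and column labels. So there is exactly one other kind $K'$, and $n_{K'}=e-1$.

By \eqref{F}, $e-1$ divides $2n_\theta$ for $\theta\in K'$. Thus $K'$ consists of one label, or of two labels with $n_\theta=(e-1)/2$. Since $r_{K'}\neq s_{K'}$, we may assume that $K'$ consists of column labels. Then $K$ consists of all row labels and one column label $\gamma_1$, with $n_{\gamma_1}=F_{\gamma_1}=1$. The cells in the column labelled $\gamma_1$ are crossed edges. All other cells are parallel edges and lie in cliques of kind $K'$. In particular, the set of colours in $\gamma_1$ is closed under $*$.

\textbf{Case 1.} $K'=\{\gamma_2\}$.

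By Lemma \ref{drop}, all parallel edges are short. A clique of kind $K$ has $e\geq3$ vertices with row labels, and they are pairwise joined by parallel edges. The pair of row labels at the ends of such an edge is determined by $\{i,i^*\}$, which is $\{0\}$ or $\{+,-\}$. So at most two pairs occur. Hence either there is one row label, or there are two with $n_\rho=1$ and $n_{\rho'}=e-1$.

A block $(\rho,\gamma_1)$ has one cell in each of its rows, so it carries a single colour, of valency $n_\rho$. These valencies are distinct, so each such colour satisfies $i=i^*$ and equals $0$. Then all labels in $K$ are rich, a contradiction.

\textbf{Case 2.} $K'=\{\gamma_2,\gamma_3\}$.

Both labels have $F_\theta=(e+1)/2\geq2$, so both are rich; say $0\in\gamma_2$ and $+,-\in\gamma_3$. Edges between $\gamma_2$-vertices and $\gamma_3$-vertices of a clique are long, and we may assume $\sigma(\gamma_2)<\sigma(\gamma_3)$. Then $\gamma_2$ consists of $(e-1)/2$ zeros and of incoming long colours.

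Let $\rho$ have the largest score among row labels. The edges in the block $(\rho,\gamma_2)$ are parallel, so by Lemma \ref{drop} they all have colour $0$. Hence $n_\rho=(e-1)/2$. Moreover, a $\rho$-vertex is joined by $n_{\gamma_2}=(e-1)/2$ such edges to other $\rho$-vertices of its clique. This contradicts $F_\rho=n_\rho$.
\end{proof}

We can now finish the proof. By Lemma \ref{rich}, we may assume that there are exactly two column labels, with $0\in\gamma_1$ and $+,-\in\gamma_2$, and at most two row labels.

Suppose that there are two row labels, with $0\in\rho_1$ and $+,-\in\rho_2$. The blocks $(\rho_1,\gamma_2)$ and $(\rho_2,\gamma_1)$ contain only long colours. So no kind is a single label, and there are two kinds of two labels each. The set $\{\rho_1,\rho_2\}$ is not a kind, by \eqref{F}. Nor is $\{\rho_1,\gamma_2\}$, since a long colour $i$ in that block would then have $\pi(i)=\pi(i^*)$. So the kinds are $\{\rho_1,\gamma_1\}$ and $\{\rho_2,\gamma_2\}$, and $*$ interchanges the colours of the two long blocks. This gives $n_{\rho_1}n_{\gamma_2}=n_{\rho_2}n_{\gamma_1}$, that is, $n_{\rho_1}=n_{\gamma_1}$. This contradicts Lemma \ref{kinds} (iii).

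So there is one row label $\rho$, and $\sigma(\rho)=0$. No clique contains both $\gamma_1$ and $\gamma_2$. Indeed, the edge joining two such vertices would be long, but it would have label $\rho$ at both ends in its other clique. If a long colour $i$ existed, then $i,i^*\in\rho$. The clique of a $\rho$-vertex would then contain vertices of positive and of negative score, and hence both $\gamma_1$ and $\gamma_2$. So all colours are short, and Proposition \ref{types} (ii) holds. \qed

\section{Two types of arcs}

\begin{prop}\label{two}
If $(e,f)\neq(2,2)$, then $\Gamma$ has no arc of type $(1,1)$.
\end{prop}

Suppose that the colour $0$ occurs. We exclude the three cases of Proposition \ref{types} in turn. By Lemma \ref{classes} (iii), whenever the class determines the content,
\begin{equation}\label{three}
\text{at most three different contents contain the colour }0.
\end{equation}
Geodesics are counted from a fixed initial vertex.

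\begin{lemma}
Proposition \ref{types} {\rm (iii)} does not hold.
\end{lemma}
\begin{proof}
Let $m$ columns have label $\{+^e\}$. Since $k_+=k_-$, there are $em$ other columns, and each row contains $-$ exactly $m$ times. If $e\geq3$, then the contents $00{-}{-}$, $000{-}$, $00{+}{+}$ and $0{+}{+}{-}$ all occur, against \eqref{three}.

Let $e=2$. There are $2m^2$ rectangles with content $0{+}{+}{-}$, $\binom{2m}{2}$ with content $00{-}{-}$, $\binom m2$ with content ${+}{+}{+}{+}$, and no others. There are $2m^2$ geodesics with pattern $00$, all in $\alpha$, and $2m(m-1)$ with pattern $-+$.

Suppose that $\alpha$ has content $00{-}{-}$. As $\alpha=\alpha^*$, the second letters of its four patterns are $0,0,+,+$. So $-+$ occurs in $\alpha$ as often as $00$ does, contrary to the counts above.

Hence $\alpha$ has content $0{+}{+}{-}$, and $k_\alpha=2m^2$. The content of $\beta$ is not $00{-}{-}$, since by Lemma \ref{classes} (ii) the content of $\beta^*$ would then be ${-}{-}{-}{-}$. So $k_{\beta^*}=\binom{2m}2>\binom m2\geq k_\beta$, which is impossible.
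\end{proof}

\begin{lemma}
Proposition \ref{types} {\rm (ii)} does not hold.
\end{lemma}
\begin{proof}
Let $d$ columns have label $\{+^{e/2},-^{e/2}\}$. Each row contains $+$ and $-$ exactly $d/2$ times each.

First let $\Sigma=\bar J(8,4)$. Then $d=2$, and these two columns are negatives of each other. The colours of the eight common neighbours form the multisets $\{0^4,+^4\}$, $\{0^4,-^4\}$ and $\{0^4,+^2,-^2\}$ for $2$, $2$ and $14$ vertices, respectively. These three sets of vertices are $\alpha,\beta,\beta^*$ in some order, so $k_\alpha=14$. But there are $8\cdot3=24$ geodesics with pattern $00$, and $14\nmid24$.

Now let $c_2=4$. If $e\geq4$, then $00{+}{+}$, $00{+}{-}$ and $00{-}{-}$ occur, so they are the contents of $\alpha,\beta,\beta^*$ in some order. If $e=2$, then $\phi=0$ on all rectangles, so $\beta$ does not occur and $\alpha$ has content $00{+}{-}$. In both cases $0000$ is not a content. So there is only one column of zeros, and no geodesic has pattern $00$.

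Each of $\alpha,\beta,\beta^*$ that occurs has two patterns beginning with $0$ and two ending with $0$. Therefore every geodesic with pattern $++$ lies in $\delta$. A cell $y$ of colour $+$ at $x$ lies on $ed/2-e/2-d/2$ such geodesics from $x$. It lies in at most $(e/2-1)(d/2-1)$ rectangles with content ${+}{+}{+}{+}$. Comparing these numbers gives $ed\leq4$, so $\Sigma=J(5,2)$. But then the columns of zeros partition the $10$ vertices into triangles.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
It remains to exclude Proposition \ref{types} (i). Let the column label be $\{0^u,+^v,-^v\}$ and the row label be $\{0^{u'},+^{v'},-^{v'}\}$, where $u'/u=v'/v=f/e\geq1$. A \emph{corner} consists of a cell, another cell in its row, and another cell in its column. It lies in a unique rectangle. Let $L(ijl)$ be the number of corners in a grid whose colours form the multiset $\{i,j,l\}$. Using $k_+u=k_0v$ and $k_+u'=k_0v'$, we find
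\begin{align*}
L(0{+}{+})=L(0{-}{-})&=k_0(3vv'-v-v'),& L(0{+}{-})&=6k_0vv',\\
L(00{+})=L(00{-})&=k_0(3uv'-v-v'),& L(000)&=k_0(u-1)(u'-1).
\end{align*}
All of these except possibly $L(000)$ are positive. So some content $Z_+$ contains $0{+}{+}$, and a different content $Z_-$ contains $0{-}{-}$.

We claim that $Z=00{+}{-}$ occurs. Otherwise every corner with colours $0{+}{-}$ lies in a rectangle with content $0{+}{+}{-}$ or $0{+}{-}{-}$. Since $L(0{+}{-})>2L(0{+}{+})$, both contents occur. By \eqref{three}, a single further content contains both $00{+}$ and $00{-}$, and this is $Z$. The claim follows.

By \eqref{three}, $Z,Z_+,Z_-$ are the only contents containing $0$. Hence $L(000)=0$ and $u=1$. Since $L(00{+})=L(00{-})$, we have $Z_+=00{+}{+}$ if and only if $Z_-=00{-}{-}$. In that event $L(00{+})=L(0{+}{+})+L(0{+}{-})/2$, which gives $u=2v$. So $Z$ is the only content with two zeros.

Suppose that $u'\geq2$, and take any two rows. Two zeros in the first row lie in a rectangle with content $Z$, so some column reads $(0,+)$ on these rows. Likewise some column reads $(+,0)$. This produces the content $00{+}{+}$. Hence $u'=1$, $e=f$ and $v'=v$.

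Let $j$ be the number of $Z_+,Z_-$ that contain all three colours. Then $L(0{+}{-})=2L(00{+})+2jL(0{+}{+})$, that is, $3v-1=j(3v-2)$. So $v=1$, $j=2$ and $\Sigma=J(6,3)$. Each of $Z,Z_+,Z_-$ occurs three times, so $k_\alpha=3$. There are six geodesics with pattern $00$, so $p^\alpha_{0,0}=2$. Thus the edges of colour $0$ form a triangle-free cubic graph in which each path of length two lies in a unique quadrangle. Every component of such a graph is a $3$-cube. But $8\nmid20$.
\end{proof}

\section{One type of arcs}

\begin{prop}\label{one}
If all arcs have type $(1,2)$, then $(e,f)=(2,2)$.
\end{prop}

Suppose not. Then Proposition \ref{types} (i) holds, so each clique is a regular tournament, and $e,f$ are even. Let $(x,y)$ be an arc, and let $C$ be a clique on it, with $2k+1$ vertices. For some $\lambda$, the numbers of $w\in C\setminus\{x,y\}$ with
\begin{equation}\label{four}
(S_{xw},S_{yw})=(1,1),\ (1,-1),\ (-1,1),\ (-1,-1)
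\end{equation}
are $\lambda$, $k-1-\lambda$, $k-\lambda$ and $\lambda$, respectively. Use primes for the other clique $C'$ on the arc. By \eqref{basic}, $p^+_{+,-}=p^+_{+,+}$, and so
\begin{equation}\label{lam}
\lambda+\lambda'=(k-1-\lambda)+(k'-1-\lambda')=(e+f)/4-1 .
\end{equation}
In particular $4\mid e+f$.

\begin{lemma}
We have $e\geq4$.
\end{lemma}
\begin{proof}
Suppose that $e=2$, so $f=4j+2$ with $j\geq1$. Every upper clique is a directed triangle, and $\phi=0$ on all rectangles. So the only possible classes are $\alpha$ and $\epsilon$. The patterns of $\alpha$ are either $++,--,+-,-+$ or $++,++,--,--$.

Assume the latter. Write vertices as pairs, and let $ab\to ac\to cd\to\cdot\to ab$. The patterns and the directed triangles force in turn $ac\to bc\to ab$, $cd\to bc\to bd\to cd$, $ab\to bd\to ad\to ab$ and $cd\to ad\to ac$. Then $(ac,bd)$ has the patterns $++$, $--$ and $-+$, through $bc$, $ad$ and $ab$. So it lies in $\alpha$, a contradiction.

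Hence $S^2$ vanishes on $\alpha$. It equals $-2f$ on the diagonal, $-4$ on $\epsilon$, and $2$ on edges, by \eqref{four} and \eqref{lam}. Its row sums are zero, so $k_\epsilon=f/2$. The skew-symmetric matrices in the algebra of the scheme are the multiples of $S$, so $S^3=-cS$ for some $c$. Comparing the traces of $S^4$ and $S^2$ gives $c=2f+8$. Thus $-S^2/c$ is an idempotent, of rank
\[
\binom{f+2}{2}\frac{f}{f+4}=\frac{(2j+2)(4j+3)(2j+1)}{2j+3}.
\]
This is an integer only if $2j+3$ divides $3$, a contradiction.
\end{proof}

We regard the grid at $x$ as a $\pm1$ matrix with zero line sums. For a pair of columns, let $\xi$ be the number of rows that read $(+,+)$ on them. Then $\xi$ rows read $(-,-)$, and $e/2-\xi$ rows read each of $(+,-)$ and $(-,+)$. Define $\eta$ in the same way for a pair of rows. Thus each rectangle has a value of $\xi$ and a value of $\eta$.

A rectangle with $\phi=0$ is \emph{horizontal} if its rows are constant, \emph{vertical} if its columns are constant, and \emph{diagonal} otherwise. Horizontal and vertical rectangles are called \emph{striped}. Let $\nu_l$ be the number of adjacent rectangles with $\phi=l$. Then
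\begin{equation}\label{nu}
(\nu_4,\nu_2)=
\begin{cases}
(0,\ 2\xi+2\eta)&\text{on a diagonal rectangle},\\
(\xi-1,\ e-2\xi+2\eta)&\text{on a horizontal rectangle},\\
(\eta-1,\ f-2\eta+2\xi)&\text{on a vertical rectangle}.
\end{cases}
\end{equation}

Let $B$ be the adjacency operator on the rectangles at $x$. It maps functions of the class to functions of the class, by the definition of intersection numbers. In the folded case this uses $e\neq5$, which ensures that an $e$-set at distance three from $x$ is not mapped to distance two. In particular, $\nu_4$ and $\nu_2$ depend only on the class.

\begin{lemma}\label{no2}
No rectangle has $\phi=\pm2$.
\end{lemma}
\begin{proof}
Suppose otherwise. Then some pair of columns has $0<\xi<e/2$. On this pair there are rectangles with $\phi=2$, rectangles with $\phi=-2$, diagonal rectangles and horizontal rectangles. Since $\phi=\pm4$ on $\delta$ and $\delta^*$, at most four classes have $|\phi|\leq2$. So at most two classes have $\phi=0$.

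\textbf{Case 1.} $e\geq6$.

Let $\kappa_1$ and $\kappa_2$ be the numbers of constant rows and constant columns of a rectangle. Summing over all replacements of one row or one column, and using the zero line sums, we get
\begin{align*}
(B+4)\phi^2&=4\bigl[(e-4)\kappa_1+(f-4)\kappa_2+4\xi+4\eta\bigr],\\
B\kappa_1&=(e-6)\kappa_1+4\xi+2f-4,\\
B\kappa_2&=(f-6)\kappa_2+4\eta+2e-4 .
\end{align*}
So $4(B+2)(\kappa_1+\kappa_2)-(B+4)\phi^2$ is constant. Every eigenvalue of $B$ is $-4$ or at least $e-6$. Thus $B+2$ is invertible, and $\kappa_1+\kappa_2$ depends only on the class. Therefore the diagonal rectangles form one class and the striped rectangles form another.

By \eqref{nu}, all nonzero values of $\xi$ and $\eta$ equal one number $m$, and $0<m<e/2$. Also $\xi+\eta$ has a constant value $h$ on diagonal rectangles. The mean of $\xi$ over pairs of columns is $e(f-2)/(4(f-1))$. This is not an integer, since $f-1\nmid e$. So some pair of columns has $\xi=0$.

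Diagonal rectangles occur with $\xi=0$ and with $\xi=m$. Hence $h=m$, and some pair of rows has $\eta=0$. A rectangle with $\xi=\eta=0$ is diagonal, so $h=0$. This is a contradiction.

\textbf{Case 2.} $e=4$.

Each column is one of $\pm v_1,\pm v_2,\pm v_3$, where $v_1=(+,+,-,-)$, $v_2=(+,-,+,-)$ and $v_3=(+,-,-,+)$. As the row sums vanish, $v_i$ and $-v_i$ occur equally often, say $m_i$ times each. Permuting rows, assume $m_1\geq m_2\geq m_3$. Then $m_2\geq1$, and $m_1+m_2+m_3=f/2$ is even.

Consider the rectangles on columns $v_1,-v_1$ and rows $1,2$; on columns $v_1,-v_1$ and rows $1,4$; and on columns $v_1,-v_2$ and rows $1,4$. All three have $\phi=0$. The first has $\nu_4=m_1-1$. The other two have $(\nu_4,\nu_2)=(0,2m_3)$ and $(0,2m_3+2)$. Since at most two classes have $\phi=0$, we get $m_1=1$. So $(m_1,m_2,m_3)=(1,1,0)$ and $f=4$. This holds at every vertex.

The $36$ rectangles now fall into four sets, each a union of classes: $8$ with $\phi=2$; $8$ with $\phi=-2$; $16$ with $\phi=0$ and $\nu_2>0$; and $4$ with $\phi=\nu_2=0$. So these sets are the classes. The last is the only one of its size, so it is symmetric. It consists of the rectangles with $\xi=\eta=0$.

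The two row pairs with $\eta=0$ and the two column pairs with $\xi=0$ form a partition $\Pi(x)$ of $X$ into four pairs. The six unions of two of these pairs are $x$, $X\setminus x$, and the four sets $z$ in the last class. For such $z$, symmetry gives $\Pi(z)=\Pi(x)$. Applying this at $z$ gives $\Pi(X\setminus x)=\Pi(x)$ as well. So the $70$ elements of $V$ are partitioned into sets of size $6$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{one}]
By Lemma \ref{no2}, the four entries of every rectangle have product $1$. Also $\xi\in\{0,e/2\}$ and $\eta\in\{0,f/2\}$. By \eqref{nu}, the diagonal rectangles form a union of classes, and so do the striped ones.

Fix an arc $(x,y)$, with cliques $C$ and $C'$. The geodesics $(x,y,z)$ correspond to the pairs $(w,w')$ with $w\in C\setminus\{x,y\}$ and $w'\in C'\setminus\{x,y\}$. Here $x,w,w',z$ form a rectangle at $y$, so
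\begin{equation}\label{prod}
S_{xy}S_{yz}=-S_{yw}S_{yw'} .
\end{equation}
The rectangle of $z$ at $x$ contains $y,w,w'$. It has $\phi=4$ if $S_{xw}=S_{xw'}=1$, is diagonal if $S_{xw}=S_{xw'}=-1$, and is striped otherwise.

In \eqref{four}, the value $(-1,1)$ occurs in both cliques. By \eqref{lam}, each of $(-1,-1)$ and $(1,-1)$ occurs in at least one of them. So by \eqref{prod}, the pattern $++$ occurs for some diagonal rectangle and for some striped rectangle. Hence two of $\alpha,\beta,\beta^*$ have $\phi=0$. By Lemma \ref{classes} (iv), after reversing $\Gamma$ if necessary, $\phi(\alpha)=\phi(\beta^*)=0$ and $\phi(\beta)=4$.

There are equally many rectangles with $\phi=4$ and with $\phi=-4$. So $\epsilon$ occurs, and these two sets are $\delta\cup\beta$ and $\delta^*\cup\epsilon$, where $k_\delta=0$ is allowed. The sum of $S_{xy}S_{yz}$ over the common neighbours $y$ is $c_2$ on $\delta$ and $\delta^*$, and $-c_2$ on $\epsilon$. It is $0$ on $\beta$, because $\phi(\beta)=4$ and $\phi(\beta^*)=0$. Let $G_\pm$ be the sum of $S_{xy}S_{yz}$ over all geodesics whose rectangle at the initial vertex has $\phi=\pm4$. Then
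\[
G_+=|V|c_2k_\delta>|V|c_2(k_\delta-k_\epsilon)=G_- .
\]

On the other hand, by \eqref{four} and \eqref{prod}, the geodesics $(x,y,z)$ beginning with a given arc $(x,y)$ contribute
\[
-(2\lambda+1-k)(2\lambda'+1-k')
\]
to $G_+$. The geodesics $(y,x,z)$ contribute to $G_-$ the sum of $-S_{xw}S_{xw'}$ over the pairs with $S_{yw}=S_{yw'}=-1$. By \eqref{four}, this is the same number. Hence $G_+=G_-$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Both digraphs in the theorem have underlying graph $J(4,2)$. In $\Cay(\mathbb{Z}_6,\{1,2\})$, the six elements have six different two-way distances from $0$. In $\Cay(\mathbb{Z}_6,\{1,4\})$, the two-way distance from $0$ splits the group into $\{0\}$, $\{3\}$, $\{1,4\}$, $\{2,5\}$, and these sets span a subring of the group ring. So both digraphs are weakly distance-regular.

Conversely, let the underlying graph $\Sigma$ of $\Gamma$ be a Johnson graph or a folded Johnson graph of diameter at least two. Propositions \ref{types}, \ref{two} and \ref{one} give $\Sigma=J(4,2)$. Its distance-two relation has valency one. The valencies of the colours add up to $4$, and at least one colour is not symmetric.

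\textbf{Case 1.} The colour $0$ occurs.

Then $k_0=2$, and exactly four relations have valency one. This is impossible, since $4\nmid6$.

\textbf{Case 2.} The colour $0$ does not occur, and there are two types of arcs.

All six relations have valency one. So $\Gamma$ is a Cayley digraph of a group of order $6$ with a single involution, that is, of $\mathbb{Z}_6$. The connection set contains one of $\pm1$ and one of $\pm2$. Up to negation it is $\{1,2\}$ or $\{1,4\}$.

\textbf{Case 3.} The colour $0$ does not occur, and there is one type $i$ of arcs.

By \eqref{basic}, $p^i_{i,i}=p^i_{i,i^*}=p^i_{i^*,i}$. An edge lies in only two triangles, so these three numbers are zero. Hence every triangle of $\Sigma$ is a directed circuit. Such an orientation of $J(4,2)$ is determined by a single arc, so it is unique up to isomorphism. Since $\Cay(\mathbb{Z}_6,\{1,4\})$ is one, $\Gamma$ is isomorphic to it. \qed

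\end{document}
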